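\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oQ}{{\mathbb Q}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Separation of variables and Hitchin systems]{Separation of variables, Hilbert schemes, and the monodromy of Hitchin systems}
\author{Claude}
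\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that, for simple groups not of type $A$, Hitchin systems and generic Gaudin models on at least four points admit no single-valued separation of variables in the sense of Sklyanin. The proof extracts a family of curves from the bi-Poisson structure attached to such a separation, and shows that the monodromy of the Hitchin fibration cannot come from a family of curves.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

In the survey \cite{Sk}, Sklyanin describes a method of solving integrable systems given by a Lax matrix. One looks for a polynomial $\mu(u)$, built from the entries of the matrix, whose degree $n$ is the number of degrees of freedom and whose roots $x_1,\dots,x_n$ are {\em separating coordinates}. This means that each $x_i$ has a conjugate momentum $y_i$ which depends only on $x_i$ and on the Hamiltonians. For the general linear group the method works, both for Gaudin models \cite{AHH,Sk} and for Hitchin systems \cite{Hur,GNR}. The points $(x_i,y_i)$ form the divisor of an eigenvector on the spectral curve, and they define a birational map from the phase space to the Hilbert scheme of $n$ points on a symplectic surface. Sklyanin argues that separation of variables could be a universal tool, and this raises the problem of finding $\mu$ for the orthogonal, symplectic and exceptional groups.
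\par
For these groups the Liouville tori are generalised Prym varieties, and the divisor of an eigenvector has more than $n$ points. Hurtubise and Markman \cite{HM} developed a substitute for the Hilbert scheme picture in this setting. Borisova and Sheinman \cite{BS} obtain Darboux coordinates for classical groups by taking $n$ points on the spectral curve; such an $n$-tuple is, a priori, a multivalued function of the Higgs field. As far as we know, neither a single-valued separation nor an obstruction to one has been found.
\par
We show here that the problem has a negative answer. Let $G$ be any simple group not of type $A$. Then the Hitchin system of $G$, on any curve of genus $g\geq 2$, has no separating polynomial whose coefficients are rational functions on the phase space. The same holds for Higgs fields with simple poles and regular semisimple residues along a divisor $D$, provided $2g-2+\deg D\geq 2$. This includes the Gaudin models with at least four points. Nothing is assumed about the origin of $\mu$ or about the nature of the momenta, and the conclusion persists after taking the product with an arbitrary algebraic integrable system (Theorem \ref{main}).
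\par
Our starting point is Bielawski's characterisation of transverse Hilbert schemes \cite{Bi}. He views $\mu$ as the Pfaffian polynomial of a bi-Poisson structure, and recovers the surface as a space of leaves on the incidence variety $\{\mu=0\}$. This requires the foliation to be simple, which we cannot assume. Over a single Liouville torus, however, the leaves are automatically algebraic. Their space is a curve, and we prove that the torus is isogenous to its Jacobian.
\par
We then turn to the monodromy of the Hitchin fibration. If $G$ has roots of two lengths, the monodromy preserves no unimodular symplectic lattice. If $G$ is simply laced, we find a degeneration whose monodromy pairing has to be the root lattice of $G$, and this is the lattice of cycles of a graph only in type $A$. The use of such pairings to tell abelian varieties from Jacobians is well known (see, e.g., \cite{ABH,Gw}).

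\section{Separation of variables and bi-Poisson structures}

\subsection{Separating polynomials}

By an {\em algebraic integrable system} we mean a smooth irreducible complex variety $M$ of dimension $2n$, with an algebraic symplectic form $\omega$ and a smooth projective morphism $\pi:M\to B$ whose fibres $M_b$ are connected and Lagrangian. The fibres are abelian varieties without a preferred origin, and $v\mapsto i_v\omega$ identifies $T_bB$ with $H^0(M_b,\Omega^1)$. Our questions are birational, so we shrink $B$ whenever convenient. In particular, we fix regular functions $H_1,\dots,H_n$ which are local coordinates at every point of $B$.

\begin{definition} A monic polynomial $\mu\in \cx(M)[u]$ of degree $n$ is {\em separating} if, on some nonempty open subset of $M$ in the classical topology, its roots $x_1,\dots,x_n$ together with $H_1,\dots,H_n$ form a coordinate system, and
$$\omega=\sum_{i=1}^n dy_i\wedge dx_i,$$
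where each $y_i$ is a holomorphic function of $x_i,H_1,\dots,H_n$ only. The system is {\em separable} if it has a separating polynomial.\label{sep}
\end{definition}

This is the condition that $\sum\int y_i\,dx_i$ be a complete integral of the Hamilton--Jacobi equation. The functions $y_i$ may be transcendental, and they may be different for different $i$.

\begin{example} Let $S$ be an algebraic surface with a nonzero rational $2$-form. Suppose that a rational map $M\dashrightarrow S^{[n]}$ pulls the induced $2$-form back to $\omega$, and sends a general fibre $M_b$ into the $n$-th symmetric power of a curve $C_b\subset S$. Choose a general rational function $z$ on $S$. A general point of $M$ then goes to a subscheme $\{p_1,\dots,p_n\}$ transverse to $z$, and $\prod (u-z(p_i))$ is separating. Indeed, in local Darboux coordinates $(z,y)$ near $p_i$, the curve $C_b$ is a graph $y=y_i(z,H)$.\label{hilb}
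\end{example}

\subsection{The incidence variety}

Put $\Pi_1=\omega^{-1}$. A Poisson bivector $\Pi_2$, compatible with $\Pi_1$, has a recursion operator $R=\Pi_2\Pi_1^{-1}$. The characteristic polynomial of $R$ is the square of a monic polynomial, called in \cite{Bi} the {\em Pfaffian polynomial}. Given a monic $\mu\in\cx(M)[u]$ of degree $n$ with distinct roots, we follow \cite{Bi} and consider
$$Y=\{(u,m)\in\cx\times M;\ \mu_m(u)=0\},$$
an $n$-sheeted cover of a dense open subset of $M$. The local content of the next statement is due to Falqui and Pedroni \cite{FP}; we need to keep track of rationality.

\begin{proposition} Suppose that the roots of $\mu$ are local coordinates at a general point of a general fibre. Then $\mu$ is separating if and only if it is the Pfaffian polynomial of a rational Poisson bivector $\Pi_2$, compatible with $\Pi_1$, for which the $H_a$ are in involution. In this case there are rational functions $\phi_1,\dots,\phi_n$ on $Y$ such that
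\begin{equation} d\phi_a\wedge du\wedge dH_1\wedge\dots\wedge dH_n=0,\qquad \omega=\tr_{Y/M}\omega_Y,\label{trace}\end{equation}
where $\omega_Y=\sum_a\phi_a\,dH_a\wedge du$.\label{biP}
\end{proposition}
\begin{proof} Let $\mu$ be separating. Then $\omega=\sum_{a,i} \frac{\partial y_i}{\partial H_a}\,dH_a\wedge dx_i$, so that $\partial y_i/\partial H_a$ is a coefficient of $\omega$ in the coordinates $(x,H)$. It is therefore an algebraic function, unchanged by permutations of the roots other than $x_i$. In other words, it is the restriction to the $i$-th sheet of a rational function $\phi_a$ on $Y$. The first identity in \eqref{trace} holds on each of these sheets, and every component of $Y$ contains one of them. The second holds on an open subset of $M$, hence everywhere.

The formula $\omega(R\,\cdot,\cdot)=\tr_{Y/M}(u\,\omega_Y)$ defines a rational endomorphism $R$, which acts as $x_i$ on the $(x_i,y_i)$-plane. In the coordinates $(x,y)$ it is clear that $\Pi_2=R\Pi_1$ is Poisson and compatible with $\Pi_1$. The $H_a$ are in involution for $\Pi_2$ precisely when $R$ preserves the tangent spaces to the fibres. This is so, since the fibres are locally products of curves in these planes.

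Conversely, let $\Pi_2$ be as in the statement. Its eigenvalues $x_i$ are functionally independent, so near a general point they can be completed to Darboux coordinates $(x_i,y_i)$ in which $R$ acts as $x_i$ on the $i$-th plane (see \cite{FP}). The tangent space to a fibre is $R$-invariant, and hence it is the sum of its intersections with these planes. Thus, along the fibre, $y_i$ depends only on $x_i$.
\end{proof}

The kernel of $\omega_Y$ is the foliation considered in \cite{Bi}, and its local leaf space is a symplectic surface. We do not know whether its leaves are algebraic. Their intersections with the part of $Y$ lying over $M_b$ are, generically, the level sets of $u$, and this is enough for our purposes.

\begin{theorem} Let $\pi:M\to B$ be a separable system. Then there exist a dense Zariski open subset $B^\ast\subset B$ and a smooth projective family $C\to B^\ast$ of curves, possibly disconnected, such that the local systems $H_1(M_b,\oQ)$ and $H_1(C_b,\oQ)$ on $B^\ast$ are isomorphic.\label{jac}
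\end{theorem}
\begin{proof} Let $K=\cx(B)$. The roots of $\mu$ are not constant on the fibres, so $u$ is transcendental over $K$ on each component of $Y$. The algebraic closure of $K(u)$ in the function field of this component is the function field of a smooth projective curve over $K$. Let $C$ be the disjoint union of these curves, spread out over an open subset $B^\ast$. We have a dominant rational map $Y\dashrightarrow C$ over $B^\ast$. Owing to \eqref{trace}, each $\phi_a$ is algebraic over $K(u)$. Hence $\theta_a=\phi_a\,du$ is a rational $1$-form on the fibres of $C$.

Sending $m\in M_b$ to the sum of the images of the $n$ points of $Y$ above it, we obtain a rational map $\Psi$ from $M$ to the relative $n$-th symmetric power of $C$. Let $b$ be general. The roots of $\mu$ are independent on $M_b$, so $\Psi_b$ is generically finite onto a connected component
$$\Sigma=\prod_j\Sym^{n_j}C_{b,j}$$
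of $\Sym^nC_b$, where $C_{b,j}$ are the components of $C_b$. Each $n_j$ is positive, because $Y$ dominates $C$. Symmetrisation of forms therefore identifies $H^0(C_b,\Omega^1)$ with $H^0(\Sigma,\Omega^1)$, and $\Psi_b^\ast$ embeds this space into $H^0(M_b,\Omega^1)$.

By \eqref{trace}, the holomorphic form $i_{\partial/\partial H_a}\omega$ on $M_b$ is the pullback of the symmetrisation $\tilde\theta_a$ of $\theta_a$. The trace along a generically finite rational map of smooth projective varieties preserves holomorphic forms. Thus $\tilde\theta_a$, and hence $\theta_a$, is holomorphic. The forms $i_{\partial/\partial H_a}\omega$ span $H^0(M_b,\Omega^1)$, so $\Psi_b^\ast$ is bijective. Consequently the composition of $\Psi_b$ with the Abel map, which is a morphism from $M_b$ to a component of $\operatorname{Pic}(C_b)$, is an isogeny. After shrinking $B^\ast$, these isogenies form a morphism over $B^\ast$, and it induces the required isomorphism.
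\end{proof}

\begin{remark} The last two paragraphs are a version of the classical argument, going back to Lie and Poincar\'e, which relates manifolds of translation type to Jacobians. What matters below is that $C$ is defined over $\cx(B)$ itself, and not over a finite extension.
\end{remark}

\section{Monodromy of cameral covers}

\subsection{Weyl groups\label{Weyl}}

Let $G$ be a simple complex group of rank $r$, with Cartan subalgebra $\ft$, Weyl group $W$ and Coxeter number $h$. We regard the roots as vectors in $\ft_\oR$, by means of an invariant inner product $(\,,)$. In the simply laced case we take $(\alpha,\alpha)=2$ for every root, and we write $Q$ for the root lattice and $P$ for its dual.

Let $p=(p_1,\dots,p_r):\ft\to\cx^r$ be given by basic invariants of degrees $2=d_1\leq\dots\leq d_r=h$. The discriminant is a reduced polynomial $\Delta$ on $\cx^r$, weighted homogeneous of degree $rh$. Off $\{\Delta=0\}$, the map $p$ is a covering with group $W$. We shall use three standard facts.
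\begin{itemize}
\item[(W1)] After scaling, $\Delta(0,\dots,0,c)=c^r$. The monodromy along the unit circle in the last coordinate axis is a Coxeter element. It has order $h$ and fixes no nonzero vector \cite{Kos,Spr}.
\item[(W2)] Call $q\in\cx^{r-1}$ {\em generic} if the monic polynomial $\Delta(q,\cdot)$ has distinct roots $c_1,\dots,c_r$. This is a nonempty Zariski open condition. For generic $q$, the monodromy of the line $\{q\}\times\cx$ around each $c_l$ is a reflection, and the monodromy group of this line is $W$ (by the Zariski--van Kampen theorem).
\item[(W3)] If the reflections in a set of roots generate $W$, then every root is conjugate to one in the set. Such a set spans $\ft_\oR$, contains roots of every length, and cannot be split into two nonempty orthogonal subsets. In the simply laced case it generates $Q$.
\end{itemize}

\subsection{Hitchin systems\label{Hit}}

Let $X$ be a smooth projective curve of genus $g$, let $D$ be a reduced effective divisor (possibly empty), and put $L=K_X(D)$. We assume throughout that
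\begin{equation}\deg L=2g-2+\deg D\geq 2.\label{deg}\end{equation}
Fix a regular semisimple adjoint orbit at each point of $D$. We consider the moduli space of stable $L$-twisted $G$-Higgs bundles with residues in these orbits, and we denote by $M$ one of its connected components. For $D=\emptyset$ this is Hitchin's system \cite{Hit}. For $X=\oP^1$ and topologically trivial bundles, it is birational to the reduced phase space of the Gaudin model, with Lax matrix $\sum A_j/(z-z_j)$ and $\sum A_j=0$.

The invariants of the Higgs field map $M$ to the affine space $B$ of those $b\in\bigoplus H^0(X,L^{d_i})$ which take the prescribed values on $D$. The underlying vector space of $B$ is $\vec B=\bigoplus H^0(X,L_i)$, where
\begin{equation} L_i=L^{d_i}(-D),\qquad \deg L_i=(d_i-1)\deg L+2g-2\geq 2g.\label{Li}\end{equation}
In particular, every $L_i$ is globally generated. Let $B^\circ\subset B$ be the dense open subset where $\Delta(b)$ has only simple zeros. For $b\in B^\circ$, the {\em cameral curve}
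$$X_b=\{\lambda\in\ft\otimes L;\ p(\lambda)=b\}$$
is a smooth $W$-cover of $X$. It is branched over the zero set $Z_b$ of $\Delta(b)$, and the local monodromies are reflections. Put
$$V_b=\bigl(H_1(X_b,\oR)\otimes\ft_\oR\bigr)^W.$$
The only facts about $M$ which we need are the following \cite{Fal,Mar,DoM,DG,Ngo}. Over a dense Zariski open subset of $B^\circ$, $M$ is an algebraic integrable system. Its fibres are generalised Prym varieties, and the local system $H_1(M_b,\oR)$ is isomorphic to $V$.

\subsection{Twisted cycles\label{cycles}}

Let $\bt$ be the local system on $X\setminus Z_b$ with fibre $\ft_\oR$ associated to $X_b$. Then $V_b$ is the quotient of $H_1(X\setminus Z_b,\bt)$ by the classes of small circles around branch points, with coefficients fixed by the local reflection. We write $\gamma\otimes\xi$ for a loop $\gamma$ with a flat coefficient $\xi$. The intersection form $\langle\,,\rangle$ on $V_b$ counts crossings with weights $\pm(\xi,\xi')$.

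Let $U\subset X$ be a disc. Join a base point to the branch points $z\in U$ by otherwise disjoint arcs $\eta_z$. Let $\ell_z$ be the loop which follows $\eta_z$, circles $z$ and returns, and let $s_z$ be its monodromy, the reflection in a root $\alpha_z$. Any cycle in $U\setminus Z_b$ is homologous to a sum $\sum\ell_z\otimes\xi_z$ with $\sum(\xi_z-s_z\xi_z)=0$. Its class in $V_b$ depends only on the numbers $n_z$ defined by $\xi_z-s_z\xi_z=n_z\alpha_z$. Thus the classes supported in $U$ can be written as
\begin{equation}\sum_z n_z\,\eta_z\otimes\alpha_z,\qquad\text{where}\quad\sum_z n_z\alpha_z=0.\label{whisk}\end{equation}
In the simply laced case $(P,\alpha_z)=\oZ$. The classes of cycles in $U\setminus Z_b$ with coefficients in $P$ are therefore exactly the classes \eqref{whisk} with all $n_z\in\oZ$.

Suppose that an embedded arc $a$ joins two branch points, and that their reflections, compared along $a$, are the same, with root $\alpha$. Then \eqref{whisk} gives a class $e=a\otimes\alpha$. It is represented by the boundary of a neighbourhood of $a$ with coefficient $\alpha/2$. For two such classes, counting crossings gives
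\begin{equation}\langle a\otimes\alpha,a'\otimes\alpha'\rangle=\begin{cases}\pm(\alpha,\alpha') & \text{if $a,a'$ meet only in one interior crossing,}\\ \pm\frac12(\alpha,\alpha) & \text{if $a,a'$ meet only in one common endpoint.}\end{cases}\label{int}\end{equation}

We also need the Picard--Lefschetz formulae. Let $\gamma$ be a simple closed curve along which $\bt$ is trivial, and define $\cross:V_b\to\ft_\oR$ by
$$(\cross(v),\xi)=\langle v,\gamma\otimes\xi\rangle.$$
With a suitable orientation convention, the Dehn twist about $\gamma$ acts as
\begin{equation} v\longmapsto v+\gamma\otimes\cross(v).\label{Dehn}\end{equation}
The half twist along an arc $a$ as above lifts to the product of Dehn twists about the disjoint circles in $X_b$ lying over $a$, so its action is unipotent. Its square is the Dehn twist about the boundary $\gamma$ of a neighbourhood of $a$, and here $\gamma\otimes\xi=\frac{2(\xi,\alpha)}{(\alpha,\alpha)}e$. It follows from \eqref{Dehn} that the half twist acts as the transvection
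\begin{equation} T_e(v)=v+\frac{2}{(\alpha,\alpha)}\langle v,e\rangle\, e.\label{half}\end{equation}

\begin{lemma} Let $U$ be a disc containing exactly $r$ branch points, such that the monodromy along $\partial U$ fixes no nonzero vector. Then $V_b$ coincides with the group defined in the same way from cycles in $X\setminus U$. In particular, a diffeomorphism of the cover supported over $U$ acts trivially on $V_b$.\label{invisible}
\end{lemma}
\begin{proof} The $r$ roots $\alpha_z$ are linearly independent, since otherwise the $s_z$ would have a common fixed vector. By \eqref{whisk}, the homology of $U\setminus Z_b$ is then spanned by small circles with invariant coefficients. The homology of $\partial U$ with coefficients in $\bt$ vanishes, and the claim follows from the Mayer--Vietoris sequence.
\end{proof}

\subsection{Large values of the last invariant\label{large}}

From now on $G$ is not of type $A$. We put
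$$k=3\quad\text{if there are two root lengths},\qquad k=h+1\quad\text{in types $D$ and $E$}.$$
Since $h\geq4$ in the first case and $h\geq 6$ in the second, \eqref{deg} and \eqref{Li} give $\deg L_r-k\geq 2g$.

Choose a point $x_0\notin D$, a coordinate $x$ centred at $x_0$, and a local trivialisation of $L$. Choose $b^0\in B$ such that $b^0(x_0)=(q,c_0)$, with $q$ generic and $\Delta(q,c_0)\neq0$. By the degree estimate, there are sections $\sigma_0,\dots,\sigma_k$ of $L_r$ with $\sigma_j=x^j+O(x^{j+1})$. Moreover, $L_r(-kx_0)$ is globally generated. We can therefore assume that all zeros of $\sigma_k$ other than $x_0$, including those on $D$, are simple when $\sigma_k$ is viewed as a section of $L^h$. We write $\hat\sigma=(0,\dots,0,\sigma)\in\vec B$.

Let $U_0,U_1,\dots$ be small disjoint discs around the zeros of $\sigma_k$, with $x_0\in U_0$. We take $U_0$ so small that the first $r-1$ components of $b^0(x)$ are generic for all $x\in U_0$. Consider the connected open subset
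$$\Omega=\bigl\{b^0+\beta+\tau\hat\sigma;\ \ \beta\in\vec B,\ \|\beta\|<\delta,\ \ \sigma\in H^0(L_r),\ \|\sigma-\sigma_k\|<\delta,\ \ |\tau|>1/\delta\bigr\}$$
of $B$, with $\delta$ small. Multiplying $\lambda$ by $\tau^{-1/h}$ identifies the cameral cover of $b\in\Omega$ with that of a section uniformly close to $\hat\sigma_k$. Hence, by (W1), $\Delta(b)$ has $kr$ zeros in $U_0$, has $r$ zeros in each $U_i$ with $i\geq1$, and has no other zeros. The monodromy along $\partial U_i$, $i\geq 1$, is a Coxeter element.

Let $\Omega_0\subset\Omega$ be the subset where the zeros in $U_0$ are simple. It is the complement of a proper analytic subset, and so it is connected. Owing to Lemma \ref{invisible}, $V$ extends to a local system on all of $\Omega_0$, and the motion of branch points inside $U_1,U_2,\dots$ does not contribute to its monodromy.

In the simply laced case, we denote by $\Lambda_b\subset V_b$ the group of classes of cycles in $U_0\setminus Z_b$ with coefficients in $P$. These groups form a local subsystem $\Lambda$ of $V$ on $\Omega_0$.

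\subsection{Vanishing cycles}

The following construction is modelled on the Thom--Sebastiani bases of singularity theory (cf.\ \cite{Gab}).

\begin{proposition} There exist a point $b\in\Omega_0$, roots $\alpha_1,\dots,\alpha_r$ whose reflections generate $W$, a tree with $k-1$ edges, and classes $e_{l\nu}=a_{l\nu}\otimes\alpha_l\in V_b$, indexed by $l=1,\dots,r$ and by the edges $\nu$, such that:
\begin{itemize}
\item[(i)] each transvection $T_{e_{l\nu}}$ is the monodromy of a loop in $\Omega_0$;
\item[(ii)] $\langle e_{l\nu},e_{l\nu'}\rangle=\pm\frac12(\alpha_l,\alpha_l)$ if $\nu$ and $\nu'$ are adjacent edges;
\item[(iii)] $\langle e_{l\nu},e_{l'\nu}\rangle=\pm(\alpha_l,\alpha_{l'})$ if $l\neq l'$;
\item[(iv)] in the simply laced case, the $e_{l\nu}$ generate $\Lambda_b$.
\end{itemize}\label{van}
\end{proposition}
\begin{proof} For a monic polynomial $F(y)=c_0+\sum_{j=0}^k f_jy^j$ and a small $\epsilon>0$, put
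$$b(\epsilon,F)=b^0+\sum_{j=0}^k f_j\epsilon^{-j}\hat\sigma_j\in\Omega.$$
In the coordinate $y=x/\epsilon$, this section converges locally uniformly to $(q,F(y))$ as $\epsilon\to0$. The limit has $kr$ branch points, the solutions of $F(y)\in\{c_1,\dots,c_r\}$, and these account for all branch points in $U_0$. They are simple provided that no $c_l$ is a critical value of $F$. A loop of polynomials with this property therefore gives, for small $\epsilon$, a loop in $\Omega_0$ with the same braid of branch points in $U_0$. Along this loop the cover outside the discs stays close to a fixed one. It is thus enough to work with the pullback by $F$ of the local system on the line $\{q\}\times\cx$.

Let $O$ be a closed disc in this line containing no $c_l$, and let $c_\ast\in\partial O$. Choose $F$ with $k-1$ distinct critical values, all in the interior of $O$. Join them to $c_\ast$ by otherwise disjoint arcs $\zeta_\nu$ in $O$. Join $c_\ast$ to the points $c_l$ by otherwise disjoint arcs $\eta_l$ outside $O$, and let $\alpha_l$ be the corresponding roots. By (W2) and (W3), their reflections generate $W$, and they form a basis of $\ft_\oR$.

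The set $F^{-1}(O)$ is a disc on which $\bt$ is trivial. The preimage of $\zeta_\nu$ contains an arc through the critical point, joining two of the $k$ points of $F^{-1}(c_\ast)$. These $k-1$ arcs form a tree, since $F^{-1}(O)$ is connected. Prolong the $\nu$-th arc at both ends by the lifts of $\eta_l$. The result is an arc $a_{l\nu}$ joining two branch points over $c_l$.

The critical values of a polynomial can be moved freely as long as they stay distinct (Riemann's existence theorem; see \cite{Loo}). Let the $\nu$-th one travel along $\zeta_\nu$ and $\eta_l$, circle $c_l$, and return, while the others are kept fixed. This loop is contractible in the configuration space of $k-1$ points in $\cx$, and so it lifts to a loop of monic polynomials. Its braid is the half twist along $a_{l\nu}$, and (i) follows from \eqref{half}.

For adjacent edges, $a_{l\nu}$ and $a_{l\nu'}$ can be isotoped to meet only in their common endpoint. The arcs $a_{l\nu}$ and $a_{l'\nu}$ share their middle part. Since $F$ preserves orientation, they leave it in the same cyclic order at both ends, so they can be isotoped to cross exactly once. Now \eqref{int} gives (ii) and (iii).

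Finally, the $\alpha_l$ are linearly independent. The condition in \eqref{whisk} therefore says that, for each $l$, the $k$ integers $n_z$ with $F(z)=c_l$ add up to zero. Such systems of integers are generated by the differences along the edges of a tree, which proves (iv).
\end{proof}

\subsection{A degeneration with the root lattice}

\begin{proposition} Let $G$ be of type $D$ or $E$, and let $B^\ast\subset B^\circ$ be a dense Zariski open subset. There is a morphism $t\mapsto b_t$ from $\cx^\ast$ to $B$, with $b_t\in\Omega_0\cap B^\ast$ for all small $t\neq 0$, whose monodromy around $t=0$ is given by \eqref{Dehn} for a circle $\gamma\subset U_0$. Moreover,
$$\gamma\otimes P\subset\Lambda\qquad\text{and}\qquad \cross(\Lambda)\supset Q.$$\label{tube}
\end{proposition}
\begin{proof} Recall that $k=h+1$. For a small $\kappa\neq0$, the section $\sigma=\sigma_k+\kappa\sigma_h$ has a zero of order $h$ at $x_0$, one simple zero $x_1$ elsewhere in $U_0$, and one simple zero in each of the other discs. Put
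$$b_t=b^0+t\beta+t^{-h}\hat\sigma,$$
with $\beta\in\vec B$ general. Then $b_1\in B^\ast$, and hence $b_t\in B^\ast$ for all but finitely many $t$. For small $t$ we also have $b_t\in\Omega$, and so $b_t\in\Omega_0$. Let $\gamma\subset U_0$ be a small circle around $x_0$ which does not enclose $x_1$.

We describe the family of covers for small $t$. Away from the zeros of $\sigma$, it extends across $t=0$ once $\lambda$ is replaced by $t\lambda$; the limit is the cover of $\hat\sigma$. On a large disc in the coordinate $y=x/t$, it extends across $t=0$ without any rescaling; the limit is the cover of $(q,c_0+\kappa y^h)$, which has $hr$ simple branch points. On the annulus between these two regions the cover is trivial. Its sheets are given by $t\lambda\approx x\lambda_0$, equivalently $\lambda\approx y\lambda_0$, where $\lambda_0$ runs over $p^{-1}(0,\dots,0,\kappa)$, and this labelling is independent of $t$.

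As $t$ goes once around $0$, the coordinate $y$ makes one full turn with respect to $x$. The monodromy is therefore the Dehn twist about $\gamma$, composed with diffeomorphisms supported in small discs around the simple zeros of $\sigma$. The latter act trivially, by (W1) and Lemma \ref{invisible}.

The inclusion $\gamma\otimes P\subset\Lambda$ holds by the definition of $\Lambda$. For the second inclusion, take the base point in \eqref{whisk} on $\gamma$, with arcs $\eta_z$ which do not cross $\gamma$. Inside $\gamma$, the cover is pulled back from the line $\{q\}\times\cx$ by $y\mapsto c_0+\kappa y^h$. This map is totally ramified over $c_0$, and so it is surjective on the fundamental groups of the complements of the branch points. Near $x_1$, in the coordinate $(x-x_1)/t^h$, the cover converges to that of another generic line. Thus, by (W2) and (W3), the roots $\alpha_z$ inside $\gamma$ generate $Q$, and so do those in $U_0$ outside $\gamma$. Any $\rho\in Q$ can then be written as
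$$\rho=\sum_{z\ {\rm inside}}n_z\alpha_z=-\sum_{z\ {\rm outside}}n_z\alpha_z,\qquad n_z\in\oZ.$$
The corresponding class \eqref{whisk} lies in $\Lambda$, and its image under $\cross$ is $\pm\rho$.
\end{proof}

\section{Non-separability of Hitchin systems}

We keep the notation of \S\ref{Hit}, including the assumption \eqref{deg}. We first show that the Prym varieties are not isogenous to Jacobians over $\cx(B)$, even after adding a constant factor.

\begin{theorem} Suppose that $G$ is not of type $A$, and let $B^\ast\subset B^\circ$ be a dense Zariski open subset. There is no smooth projective family $C\to B^\ast$ of curves, connected or not, such that the local system $H_1(C_b,\oR)$ is the direct sum of $V$ and a trivial local system.\label{prym}
\end{theorem}
\begin{proof} Suppose that $C$ exists. The set $\Omega_0\cap B^\ast$ is connected, and its fundamental group maps onto that of $\Omega_0$. We can therefore transport the objects of Propositions \ref{van} and \ref{tube} to a single point $b\in\Omega_0\cap B^\ast$. The operators in these propositions then preserve the lattice $E=H_1(C_b,\oZ)$ and its unimodular intersection form $\langle\,,\rangle_C$. We extend $\langle\,,\rangle$ and $\cross$ to $E\otimes\oR$ by means of the projection onto $V_b$.

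For each $e=e_{l\nu}$, the operator $T_e$ is a symplectic transvection of a unimodular lattice. Hence
$$T_e=1+m_e\langle\,\cdot\,,v_e\rangle_C\,v_e,$$
where $v_e\in E$ is primitive and $m_e\in\oZ$. We compute the trace of $(T_e-1)(T_{e'}-1)$ from this formula and from \eqref{half}. For $e=e_{l\nu}$ and $e'=e_{l'\nu'}$ we obtain
\begin{equation} m_em_{e'}\langle v_e,v_{e'}\rangle_C^2=\frac{4\langle e,e'\rangle^2}{(\alpha_l,\alpha_l)(\alpha_{l'},\alpha_{l'})}.\label{tr}\end{equation}
If $l=l'$ and the edges $\nu,\nu'$ are adjacent, then the right-hand side equals $1$, by Proposition \ref{van}(ii). The tree has at least two edges, so $m_e=\pm1$ for every $e$.

Assume first that there are two root lengths. By (W3), some long root $\alpha_l$ is not orthogonal to some short root $\alpha_{l'}$. For $\nu=\nu'$, Proposition \ref{van}(iii) shows that the right-hand side of \eqref{tr} equals $2$ or $3$. The left-hand side is a square up to sign, which is a contradiction.

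Now let $G$ be of type $D$ or $E$. If $\langle e,e'\rangle=\pm1$, then $T_eT_{e'}e=\pm e'$. By (W3) and Proposition \ref{van}(ii),(iii), any two of the $e_{l\nu}$ are linked by a chain of such pairs. Up to sign, they therefore lie in one orbit of the monodromy group. After multiplying the embedding $V_b\to E\otimes\oR$ by a real constant, we can assume that one of them, and hence each of them, is a primitive vector of $E$. The $T_e$ are all conjugate, so $m_e=m=\pm1$ does not depend on $e$. Comparing the two formulae for $T_e$, and using Proposition \ref{van}(iv), we find that
\begin{equation}\Lambda\subset E,\qquad \langle v,w\rangle=m\langle v,w\rangle_C\quad\text{for all $v\in E$, $w\in\Lambda$}.\label{compare}\end{equation}

Consider the degeneration of Proposition \ref{tube}. For $v\in E$ and $\xi\in P$, the number $(\cross(v),\xi)=\langle v,\gamma\otimes\xi\rangle$ is an integer, by \eqref{compare}. Thus $\cross(E)\subset Q$. Since $\cross(\Lambda)\supset Q$, we have $\cross(E)=Q$. The monodromy of the degeneration is $1+N$, where $Nv=\gamma\otimes\cross(v)\in\Lambda$, and \eqref{compare} gives
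$$\langle v,Nv'\rangle_C=m\,\bigl(\cross(v),\cross(v')\bigr).$$
Consequently, the quotient of $E$ by the radical of the form $m\langle\,\cdot\,,N\,\cdot\,\rangle_C$ is isometric to the root lattice $Q$.

We now compute the same lattice from the curves. The monodromy is unipotent, so it preserves each component of $C_{b_t}$ of positive genus, and our lattice is an orthogonal sum over these components. Since $Q$ is indecomposable, only one component contributes, and its genus is at least $r\geq4$. A family of curves of genus at least $2$ over a punctured disc, with unipotent monodromy on $H_1$, extends to a semistable family with smooth total space (\cite[Theorem 2.4]{DM} together with Grothendieck's criterion \cite[Exp.\ IX]{SGA}). By the Picard--Lefschetz formula, $Q$ is then isometric to the lattice $H_1(\Gamma,\oZ)$ of cycles in the dual graph $\Gamma$ of the central fibre, with the inner product for which the edges are orthonormal.

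As $Q$ has no vector of square length $1$, the graph $\Gamma$ has no loops. The cycles of square length $2$ are therefore the differences of two edges joining the same pair of vertices. They form a direct sum of root systems of type $A$. This is impossible, since the vectors of square length $2$ in $Q$ are the roots of $G$.
\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem} Let $G$ be a simple group not of type $A$, let $X$ be a smooth projective curve of genus $g$, and let $D$ be a reduced effective divisor with $2g-2+\deg D\geq2$. Let $M$ be a connected component of the Hitchin system of $G$ on $X$, with simple poles along $D$ and residues in fixed regular semisimple orbits. Then $M$ is not separable, and neither is $M\times M'$ for any algebraic integrable system $M'$.\label{main}
\end{theorem}
\begin{proof} It suffices to prove the second claim, since $M'$ may be a point. Let $B'$ be the base of $M'$, and suppose that $M\times M'$ is separable. Theorem \ref{jac} gives a family of curves over a dense Zariski open subset of $B\times B'$. Restrict it to $B\times\{b'\}$, for a general $b'\in B'$. The real homology of its fibres is the direct sum of $V$ and of the trivial local system $H_1(M'_{b'},\oR)$. This contradicts Theorem \ref{prym}.
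\end{proof}

Example \ref{hilb} and Proposition \ref{biP} now yield:

\begin{corollary} Let $M$ be as in Theorem \ref{main}, with $\dim M=2n$. There is no rational symplectic map, of any degree, from $M$ to the Hilbert scheme of $n$ points on a surface which sends general fibres into symmetric powers of curves. There is also no rational Poisson structure on $M$, compatible with the given one, for which the Hamiltonians are in involution and the roots of the Pfaffian polynomial are local coordinates on general fibres.\hfill$\Box$
\end{corollary}

\begin{remark} The factor $M'$ is natural in view of type $A$, where one passes from the special to the general linear group by adding, up to isogeny, the cotangent bundle of the Jacobian of $X$. The proof of Theorem \ref{prym} breaks down in type $A$ only at the very last step: the lattice $A_r$ is the lattice of cycles of the graph with two vertices and $r+1$ edges between them.
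\end{remark}

\begin{remark} We have not treated the case $\deg L=1$, nor residues in non-regular orbits. Some restriction on the orbits is unavoidable, since the trivial ones give a separable system (a point) on $\oP^1$.
\end{remark}

\begin{remark} Theorem \ref{main} does not exclude multivalued separating coordinates. An intermediate possibility is to let the coefficients of $\mu$ be rational on each fibre, but only algebraic in the Hamiltonians. The proof of Theorem \ref{jac} then gives a family of curves over a finite cover of $B$. The proof of Theorem \ref{prym} no longer applies, because only powers of the $T_e$ need preserve $E$. Can the very general fibre of a Hitchin system outside type $A$ be isogenous to a product of Jacobians?
\end{remark}

\end{document}
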